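\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\bf\Large Positive solutions for super-sublinear indefinite problems:
a short proof of high multiplicity via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation
\[
u''+\bigl(\lambda a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0,
\]
with $g$ superlinear at zero and sublinear at infinity, and with a periodic
weight $a$ having $m$ positive humps per period. Boscaggin, Feltrin and Zanolin
proved by coincidence degree that, for large $\lambda$ and $\mu$, there are
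$3^{m}-1$ positive periodic solutions, coded by strings of three symbols. We give
a short proof of their theorem, under the same hypotheses and with the same
coding. We prescribe the value of $u$ at the midpoint of each positive hump, and
remove the resulting corners by one application of Schauder's fixed point
theorem. The argument also covers subharmonics, symbolic dynamics, and the
Neumann and Dirichlet problems.
\end{abstract}

\section{Introduction and statement of the main result}\label{sec1}

This note is concerned with positive periodic solutions of the
\emph{super-sublinear indefinite} equation
\begin{equation}\label{eq}
u''+\bigl(\lambda a^{+}(t)-\mu a^{-}(t)\bigr)g(u)=0 .
\end{equation}
Here $\lambda,\mu>0$ are parameters, $a^{\pm}$ are the positive and negative
parts of a sign-changing weight, and solutions are understood in the
Carath\'eodory sense. The nonlinearity is a continuous function
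$g\colon\R^{+}\to\R^{+}:=[0,+\infty[$ with
\[
g(0)=0,\qquad g(s)>0\quad\text{for } s>0, \leqno{(g_{*})}
\]
\[
\lim_{s\to0^{+}}\frac{g(s)}{s}=0, \leqno{(g_{0})}
\]
\[
\lim_{s\to+\infty}\frac{g(s)}{s}=0. \leqno{(g_{\infty})}
\]

For nonlinearities of this kind, pairs of positive solutions of the Dirichlet
problem for large $\lambda$ go back to Rabinowitz \cite{Ra}; see \cite{BFZ16}
for the periodic problem. G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GL}
suggested that a weight with several positive humps should produce many more
solutions. In the superlinear case, this was confirmed for large $\mu$ by
shooting \cite{GHZ}, by variational methods \cite{BBV} and by degree theory
\cite{FZ}, among others. The super-sublinear case is due to Boscaggin, Feltrin
and Zanolin \cite{BFZ}, and our aim is to give a simpler proof of their main
theorem.

\medskip

To state it, write $w\succ0$ on an interval if $w\geq0$ a.e.\ there and $w$ is
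not a.e.\ zero, and write $w\prec0$ if $-w\succ0$. The weight
$a\colon\R\to\R$ is $T$-periodic and locally integrable, and we assume:
\begin{itemize}
\item[$(a_{*})$] \emph{for some $m\geq1$ there are points
$\sigma_{1}<\tau_{1}<\dots<\sigma_{m}<\tau_{m}<\sigma_{m+1}=\sigma_{1}+T$ such
that $a\succ0$ on $I_{i}^{+}:=[\sigma_{i},\tau_{i}]$ and $a\prec0$ on
$I_{i}^{-}:=[\tau_{i},\sigma_{i+1}]$, for $i=1,\dots,m$.}
\end{itemize}
We extend this notation to all $i\in\Z$ by $\sigma_{i+m}=\sigma_{i}+T$ and
$\tau_{i+m}=\tau_{i}+T$.

\begin{theorem}[{\cite[Theorem~1.1]{BFZ}}]\label{main}
Assume $(g_{*})$, $(g_{0})$, $(g_{\infty})$ and $(a_{*})$, and let $\rho>0$.
There is $\lambda^{*}=\lambda^{*}(\rho)>0$ such that, for every
$\lambda>\lambda^{*}$, one can find $0<r<\rho<R$ and
$\mu^{*}=\mu^{*}(\lambda,r,R)>0$ with the following property. For every
$\mu>\mu^{*}$ and every non-null string $\cS\in\{0,1,2\}^{m}$, equation
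\eqref{eq} has a positive $T$-periodic solution $u$ such that, for
$i=1,\dots,m$,
\begin{equation}\label{code}
\begin{cases}
\max_{I_{i}^{+}}u<r, & \text{if } \cS_{i}=0,\\
r<\max_{I_{i}^{+}}u<\rho, & \text{if } \cS_{i}=1,\\
\rho<\max_{I_{i}^{+}}u<R, & \text{if } \cS_{i}=2.
\end{cases}
\end{equation}
In particular, \eqref{eq} has at least $3^{m}-1$ positive $T$-periodic
solutions.
\end{theorem}

The proof in \cite{BFZ} uses Mawhin's coincidence degree on unbounded open sets.
The degree is computed on $3^{m}$ auxiliary sets by two homotopies, each with
its own a priori estimates, and a combinatorial induction then gives the degree
on the sets described by \eqref{code}. The same scheme was later adapted to
logistic nonlinearities in \cite{BFS}. For the latter, a shooting proof is
available when $m=2$ and the boundary conditions are separated \cite{FS}. We
know of no earlier proof of Theorem~\ref{main} by a different method.

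Our proof needs no degree computation, no homotopy and no induction. We prescribe
the value $x_{i}$ of $u$ at the midpoint of $I_{i}^{+}$, and solve Dirichlet
problems between consecutive midpoints. In doing so we truncate $u$ on
$I_{i}^{+}$ at the height $2x_{i}$, which a true solution cannot exceed, by
concavity. The derivative of the resulting function has a jump $J_{i}$ at each
midpoint. Thanks to the truncation, at six specific values of $x_{i}$ the sign of
$J_{i}$ is known, \emph{whatever the other values $x_{j}$ are}. These six values
bound three intervals, with a change of sign across each. A string therefore
selects a box in $\R^{m}$, and a Poincar\'e--Miranda argument makes all the jumps
vanish in that box.

Several ingredients have earlier sources. Gluing solutions of Dirichlet problems
and then removing the corners is the idea of Nehari's method \cite{Ne}, used for
indefinite weights in \cite{TV}; there the nodes are moving zeros, while here the
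nodes are fixed and the heights move, as in multiple shooting. The fixed point
lemma of Section~\ref{sec2} is a standard blend of the theorems of Schauder and
Poincar\'e--Miranda \cite{Mi}; see \cite{Fe,IMR,Kw,Ma} for related statements.
Our two estimates rest on the same mechanisms as those of
\cite[Section~4.1]{BFZ}, namely concavity on $I_{i}^{+}$ and fast growth across
$I_{i}^{-}$. What we add is the choice of the unknowns and of the truncation,
which makes these two estimates sufficient. No result of \cite{BFZ} is used. On
the other hand, we do not recover the values of the degree computed there, which
are not part of Theorem~\ref{main}.

\medskip

Section~\ref{sec2} contains the fixed point lemma. In Section~\ref{sec3} we
deduce Theorem~\ref{main} from a lemma on the signs of the jumps, which is proved
in Section~\ref{sec4}. Section~\ref{sec5} collects some by-products.

\section{Abstract setting}\label{sec2}

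Our only topological tool is Schauder's theorem (see \cite{GD}): \emph{a
continuous self-map of a non-empty closed convex subset of a Banach space has a
fixed point if its range is relatively compact.} We use it as follows.

\begin{lemma}\label{fix}
Let $X$ be a Banach space and $Q=\prod_{i=1}^{m}[\alpha_{i},\beta_{i}]$. Let
$V\colon Q\times X\to X$ and $h\colon Q\times X\to\R^{m}$ be continuous, and let
$V$ have relatively compact range. Suppose that, whenever $u=V(x,u)$, for every
$i$ we have
\[
h_{i}(x,u)\geq0\ \text{ if } x_{i}=\alpha_{i},\qquad
h_{i}(x,u)\leq0\ \text{ if } x_{i}=\beta_{i}.
\]
Then there is $(x,u)\in Q\times X$ with $u=V(x,u)$ and $h(x,u)=0$.
\end{lemma}

\begin{proof}
Let $P\colon\R^{m}\to Q$ be the projection,
$P_{i}(y)=\max\{\alpha_{i},\min\{y_{i},\beta_{i}\}\}$. By Schauder's theorem, the
map $(x,u)\mapsto\bigl(P(x+h(x,u)),V(x,u)\bigr)$ has a fixed point $(x,u)$ in
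$Q\times X$. If $h_{i}(x,u)>0$, then $x_{i}=P_{i}(x+h(x,u))$ forces
$x_{i}=\beta_{i}$, against the hypothesis. Likewise, $h_{i}(x,u)<0$ forces
$x_{i}=\alpha_{i}$ and is impossible.
\end{proof}

\section{Proof of Theorem~\ref{main}: the general strategy}\label{sec3}

\subsection{Broken solutions}\label{sec31}

Let $c_{i}$ be the midpoint of $I_{i}^{+}$. Given $\lambda,\mu,R>0$ and a
sequence $x=(x_{i})_{i\in\Z}$ in $[0,R/2]$, set
\[
f(t,x,s):=
\begin{cases}
\lambda a^{+}(t)\,g\bigl(\min\{s^{+},2x_{i}\}\bigr), & t\in I_{i}^{+},\\
-\mu a^{-}(t)\,g\bigl(\min\{s^{+},R\}\bigr), & t\in I_{i}^{-}.
\end{cases}
\]
A \emph{broken solution} with values $x$ is a continuous function
$u\colon\R\to\R$ such that, for all $i\in\Z$, $u$ is of class $W^{2,1}$ on
$[c_{i},c_{i+1}]$ and
\[
u''+f(t,x,u)=0\ \text{ a.e.\ on } [c_{i},c_{i+1}],\qquad u(c_{i})=x_{i}.
\]
Its \emph{jumps} are the numbers $J_{i}(u):=u'(c_{i}^{+})-u'(c_{i}^{-})$.

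Every broken solution is non-negative. Indeed, a component of $\{u<0\}$ would lie
between two consecutive midpoints, and $u$ would be affine on it and zero at its
endpoints. Moreover, by the sign of $f$, a broken solution is concave on each
half of $I_{i}^{+}$ and convex on $I_{i}^{-}$.

\begin{lemma}\label{sign}
For every $\rho>0$ there is $\lambda^{*}>0$ such that, for every
$\lambda>\lambda^{*}$, there are $0<r<\rho/2$, $R>2\rho$ and $\mu^{*}>0$ with the
following property. If $\mu>\mu^{*}$ and $u$ is a broken solution with values $x$
in $[0,R/2]$, then, for every $i\in\Z$,
\begin{itemize}
\item[$(i)$] $J_{i}(u)\geq0$, if $x_{i}=0$;
\item[$(ii)$] $J_{i}(u)>0$, if $x_{i}\in\{\rho/2,\rho\}$;
\item[$(iii)$] $J_{i}(u)<0$, if $x_{i}\in\{r/2,r,R/2\}$.
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{sec4}. We first show that the lemma implies
Theorem~\ref{main}, with the same constants.

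\subsection{Removing the jumps}\label{sec32}

Fix $\rho,\lambda,r,R,\mu$ as in Lemma~\ref{sign}, and a non-null string $\cS$.
Set
\[
K_{0}:=[0,r/2],\qquad K_{1}:=[r,\rho/2],\qquad K_{2}:=[\rho,R/2],\qquad
Q:=\prod_{i=1}^{m}K_{\cS_{i}} .
\]
We regard $\cS$ and the points of $Q$ as $m$-periodic sequences. Let $X$ be the
space of continuous $T$-periodic functions, with the sup-norm. For
$(x,u)\in Q\times X$, let $v=V(x,u)$ be the function which solves, on each
$[c_{i},c_{i+1}]$, the linear Dirichlet problem
\begin{equation}\label{lin}
v''+f(t,x,u(t))=0,\qquad v(c_{i})=x_{i},\quad v(c_{i+1})=x_{i+1}.
\end{equation}
This problem has a unique solution, so $v\in X$. We also set
\[
h_{i}(x,u):=(-1)^{\cS_{i}}\bigl(v'(c_{i}^{+})-v'(c_{i}^{-})\bigr),
\qquad i=1,\dots,m.
\]

We have $|f|\leq(\lambda a^{+}+\mu a^{-})\max_{[0,R]}g$. By dominated
convergence, $(x,u)\mapsto f(\cdot,x,u(\cdot))$ is a continuous map into
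$L^{1}(c_{i},c_{i+1})$, with bounded range. The solution of \eqref{lin}, as an
element of $\mathcal{C}^{1}([c_{i},c_{i+1}])$, is a bounded linear function of
$x_{i}$, $x_{i+1}$ and this forcing term. Hence $V$ and $h$ are continuous, and
the range of $V$ is relatively compact by the Ascoli--Arzel\`a theorem.

If $u=V(x,u)$, then $u$ is a broken solution and
$h_{i}(x,u)=(-1)^{\cS_{i}}J_{i}(u)$. By Lemma~\ref{sign}, the signs of $J_{i}(u)$
at the endpoints of $K_{0}$, $K_{1}$, $K_{2}$ are
\[
\begin{array}{c|cc|cc|cc}
x_{i} & 0 & r/2 & r & \rho/2 & \rho & R/2\\ \hline
J_{i}(u) & \geq0 & <0 & <0 & >0 & >0 & <0
\end{array}
\]
Thus Lemma~\ref{fix} applies. It gives a $T$-periodic broken solution $u\geq0$,
with values $x\in Q$, all of whose jumps vanish. In particular
$u\in W^{2,1}_{\mathrm{loc}}(\R)$ and, by the table, no $x_{i}$ is equal to
$r/2$, $r$, $\rho/2$, $\rho$ or $R/2$.

\subsection{Removing the truncation}\label{sec33}

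Since $J_{i}(u)=0$, the function $u$ is concave on the whole of $I_{i}^{+}$. For
$t\in I_{i}^{+}$ we get $u(t)\leq u(t)+u(2c_{i}-t)\leq2u(c_{i})$, so that
\[
x_{i}\leq\max_{I_{i}^{+}}u\leq2x_{i}.
\]
According to whether $\cS_{i}=0$, $1$ or $2$, we have $x_{i}<r/2$,
$r<x_{i}<\rho/2$ or $\rho<x_{i}<R/2$. This proves \eqref{code}. By convexity,
$u<R$ on every $I_{i}^{-}$ as well. Hence neither truncation in $f$ is active,
and $u$ solves \eqref{eq}.

Finally, $g(s)/s$ is bounded on $]0,R]$ by $(g_{0})$, so $u$ solves a linear
equation $u''+q(t)u=0$ with $q\in L^{1}_{\mathrm{loc}}(\R)$. As $u\geq0$, any zero
of $u$ would be a double zero and would force $u\equiv0$. This is excluded by
\eqref{code}, because $\cS$ is non-null. So $u$ is positive. By \eqref{code},
different strings give different solutions, and Theorem~\ref{main} follows. \qed

\section{Proof of Theorem~\ref{main}: the details}\label{sec4}

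It remains to prove Lemma~\ref{sign}. We write
\[
g^{*}(D):=\max_{[0,D]}g,\qquad g_{*}(d,D):=\min_{[d,D]}g .
\]
We denote by $\ell_{i}$ the half-length of $I_{i}^{+}$, and by
$\varphi_{i}(t):=1-|t-c_{i}|/\ell_{i}$ the tent function on $I_{i}^{+}$. We also
put
\[
\ell:=\min_{i}\ell_{i},\qquad A:=\max_{i}\int_{I_{i}^{+}}a^{+},\qquad
B:=\min_{i}\int_{I_{i}^{-}}a^{-}.
\]
These three numbers are positive. Note that $\ell\leq T$ and
$c_{i+1}-c_{i}\leq T$.

\subsection{Fixing the constants}\label{sec41}

Given $\rho>0$, the function
$\eta_{i}(t):=g_{*}(\rho\varphi_{i}(t)/2,2\rho)$ is continuous on $I_{i}^{+}$ and
positive in its interior. We can therefore define
\begin{equation}\label{lambda}
\lambda^{*}:=\max_{i}\frac{2\rho}{\ell_{i}\int_{I_{i}^{+}}a^{+}\eta_{i}\varphi_{i}} .
\end{equation}
Let $\lambda>\lambda^{*}$. We have $g^{*}(D)/D\to0$ as $D\to0^{+}$, by $(g_{0})$.
The same holds as $D\to+\infty$, because $(g_{\infty})$ gives
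$g(s)\leq C_{\varepsilon}+\varepsilon s$ for every $\varepsilon>0$. So we can
choose $0<r<\rho/2$ and $R>2\rho$ such that
\begin{equation}\label{rR}
\lambda A\,g^{*}(2d)\leq\frac{d}{2T},\qquad\text{for } d\in\{r/2,r,R/2\}.
\end{equation}
Finally, we set
\begin{equation}\label{mu}
\mu^{*}:=\frac{R}{\ell B\,g_{*}(r/4,R)} .
\end{equation}

\subsection{Proof of Lemma~\ref{sign}}\label{sec42}

Let $\mu>\mu^{*}$ and let $u$ be a broken solution. Recall that $u\geq0$.

\smallskip\noindent
\emph{Verification of $(i)$.} If $x_{i}=0$, then $c_{i}$ is a minimum point of
$u$. Hence $u'(c_{i}^{-})\leq0\leq u'(c_{i}^{+})$.

\smallskip\noindent
\emph{Verification of $(ii)$.} Since $u$ is non-negative and concave on each half
of $I_{i}^{+}$, we have $u\geq x_{i}\varphi_{i}$ on $I_{i}^{+}$. For
$x_{i}\in\{\rho/2,\rho\}$ this gives
$\rho\varphi_{i}/2\leq\min\{u,2x_{i}\}\leq2\rho$, so that
$f(t,x,u)\geq\lambda a^{+}\eta_{i}$ on $I_{i}^{+}$. We multiply the equation by
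$\varphi_{i}$ and integrate by parts on the two halves of $I_{i}^{+}$, obtaining
\[
J_{i}(u)=\int_{I_{i}^{+}}f(t,x,u)\varphi_{i}\,dt
+\frac{u(\sigma_{i})+u(\tau_{i})-2x_{i}}{\ell_{i}}
\geq\lambda\int_{I_{i}^{+}}a^{+}\eta_{i}\varphi_{i}\,dt-\frac{2\rho}{\ell_{i}} .
\]
The right-hand side is positive by \eqref{lambda}.

\smallskip\noindent
\emph{Verification of $(iii)$.} Let $d:=x_{i}\in\{r/2,r,R/2\}$. We claim that
$u'(c_{i}^{+})<0$. Suppose instead that $u'(c_{i}^{+})\geq0$, and follow $u$ from
$c_{i}$ to $c_{i+1}$.

On $[c_{i},\tau_{i}]$, because of the truncation at $2d$, the slope $u'$
decreases by at most $\lambda Ag^{*}(2d)\leq d/(2T)$. On $I_{i}^{-}$ it does not
decrease. Therefore
\begin{equation}\label{half}
u'\geq-\frac{d}{2T}\quad\text{and}\quad u\geq\frac{d}{2}\geq\frac{r}{4}
\qquad\text{on } ]c_{i},\sigma_{i+1}].
\end{equation}
It follows that, across $I_{i}^{-}$, the slope increases by at least
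$\mu Bg_{*}(r/4,R)$, which exceeds $R/\ell$ by \eqref{mu}. On
$[\sigma_{i+1},c_{i+1}]$ it decreases by at most
$\lambda Ag^{*}(R)\leq R/(4T)$, by \eqref{rR} for the value $R/2$. Altogether,
since $d\leq R/2$,
\[
u'>-\frac{R}{4T}+\frac{R}{\ell}-\frac{R}{4T}\geq\frac{R}{2\ell}
\qquad\text{on } [\sigma_{i+1},c_{i+1}[\,.
\]
This interval has length at least $\ell$, so $x_{i+1}=u(c_{i+1})>R/2$. This
contradicts $x_{i+1}\leq R/2$ and proves the claim.

Reversing time, which does not change the constants, we get $u'(c_{i}^{-})>0$ in
the same way. Hence $J_{i}(u)<0$. The proofs of Lemma~\ref{sign} and of
Theorem~\ref{main} are complete. \qed

\section{Related results}\label{sec5}

We close by showing that the same argument yields the companion existence results
of \cite[Sections~6 and~7.2]{BFZ}.

\subsection{Subharmonics and symbolic dynamics}

\begin{theorem}
Under the hypotheses of Theorem~\ref{main}, take the constants of
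Section~\ref{sec41} and $\mu>\mu^{*}$. For every non-null
$\cS\in\{0,1,2\}^{\Z}$, equation \eqref{eq} has a positive solution on $\R$
satisfying \eqref{code} for all $i\in\Z$. If $\cS$ is $km$-periodic for some
integer $k\geq1$, the solution can be chosen $kT$-periodic.
\end{theorem}

\begin{proof}
Lemma~\ref{sign} and Section~\ref{sec33} do not require $u$ or $x$ to be periodic,
so only Section~\ref{sec32} has to be adapted. If $\cS$ is $km$-periodic, we
repeat it with $km$ unknowns and $kT$-periodic functions.

In general, take $Q=\prod_{i\in\Z}K_{\cS_{i}}$ with the product topology, and
$X=\mathcal{C}(\R)$ with the topology of locally uniform convergence. The maps
$V$ and $h_{i}$ are continuous, since each problem \eqref{lin} involves only
$x_{i}$, $x_{i+1}$ and the restriction of $u$ to $[c_{i},c_{i+1}]$. As $a$ is
periodic, there is $M>0$ such that the range of $V$ lies in the compact convex
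set $C$ of all $M$-Lipschitz functions bounded by $M$. By Tychonoff's theorem
(see \cite{GD}), every continuous self-map of a non-empty compact convex subset
of a Hausdorff locally convex space has a fixed point. The proof of
Lemma~\ref{fix} thus applies on $Q\times C$.
\end{proof}

\subsection{Neumann and Dirichlet boundary conditions}

Let $a\in L^{1}(0,T)$ change sign. Suppose that $[0,T]$ splits into finitely many
intervals on which, alternately, $a\succ0$ and $a\prec0$, with $m$ of them of the
first kind. Then Theorem~\ref{main} also holds for the Neumann and the Dirichlet
problems on $[0,T]$.

For the Neumann problem, extend $a$ to an even $2T$-periodic weight, which
satisfies $(a_{*})$. In Section~\ref{sec32}, let $X$ consist of the even
$2T$-periodic functions, and assign the same unknown $x_{i}$ to humps which are
mirror images of each other. This leaves $m$ unknowns. The function $V(x,u)$ is
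even, so it has equal jumps at mirror midpoints, and the proof goes through. The
solution obtained is even and $2T$-periodic, hence $u'(0)=u'(T)=0$.

For the Dirichlet problem, take $X=\mathcal{C}([0,T])$ and add the nodes
$c_{0}=0$ and $c_{m+1}=T$, with the fixed values $x_{0}=x_{m+1}=0$. The only
change is in the verification of $(iii)$ for the outer humps. If
$u'(c_{m}^{+})\geq0$, then \eqref{half} holds on $]c_{m},T]$ and already
contradicts $u(T)=0$. The case $u'(c_{1}^{-})\leq0$ is symmetric. The solution
obtained is positive on $]0,T[$.

\end{document}
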